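\documentclass[letterpaper,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title[Scattering outside Neumann obstacles]{Multi-center Vector Fields and Nonlinear Scattering outside Neumann Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove large data scattering in the energy space for the defocusing nonlinear Schr\"odinger equation outside an obstacle with the Neumann boundary condition. No symmetry of the data is assumed.

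In two dimensions the result holds for every smooth convex obstacle and every power $p>3$. In three dimensions it holds for $3\le p<5$ outside all ellipsoids, their small perturbations, and the convex bodies satisfying an explicit curvature condition.

Radial multipliers give a boundary term of the wrong sign in this problem. We use multi-center vector fields which vanish on the obstacle, are monotone, and have constant divergence outside it. In the plane such a field exists exactly when the obstacle is convex.

\section{Introduction and Notation}
Let $K\subset\R^n$ be a compact convex body with $C^\infty$ boundary, and let $\Omega=\R^n\setminus K$. We study the problem
\begin{equation}\label{eqn:NLS}
i\partial_tu=-\Delta u+|u|^{p-1}u \ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\qquad u(0)\in H^1(\Omega),
\end{equation}
where $\nu$ is the unit normal pointing into $\Omega$, and
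\begin{equation}\label{eqn:range}
n=2,\quad 3<p<\infty,\qquad\text{or}\qquad n=3,\quad 3\le p<5.
\end{equation}
The question is whether every solution behaves like a linear one for large time.

Without an obstacle the answer is yes, by the theorems of Ginibre and Velo \cite{GV85} and Nakanishi \cite{Nak99}. Their proofs rest on a-priori estimates of the kind found by Morawetz \cite{Mor68} and by Lin and Strauss \cite{LS78}. For the Dirichlet condition there is also a large theory, which starts from the Cauchy theory of Burq, G\'erard and Tzvetkov \cite{BGT04}. Outside star-shaped obstacles, scattering was proved by Planchon and Vega \cite{PV09} and Ivanovici and Planchon \cite{IP10} for $n=3$, $3\le p<5$, and by Planchon and Vega \cite{PV12} and Abou Shakra \cite{AS15} for $n=2$, $p>4$. For strictly convex obstacles see \cite{Iva10,KVZ16}.

The Neumann problem has been left out of this theory. Its local Cauchy theory is known \cite{BGT04,IP10,BSS12}, but, as pointed out in \cite{IP10}, the a-priori estimates behind scattering require the Dirichlet condition. The closest result is due to Duyckaerts and Lafontaine \cite{DL22}, who proved scattering for the quintic wave equation with radial data outside a Neumann ball. They note that no monotonicity formula is available, and use channels of energy instead. To our knowledge, scattering for general large data in \eqref{eqn:NLS} was not known for any obstacle, including the ball.

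The difficulty is visible in the commutator identity. Let $H$ be the Neumann realization of $-\Delta$. To a real vector field $Y$ associate the multiplier $\gamma_Y=-i(Y\cdot\nabla+\nabla\cdot Y)$, and write $\sym DY=\frac12(DY+DY^T)$. For $u\in D(H)$, Green's formula and one integration by parts in the term $2Y\cdot\nabla|\nabla u|^2$ give
\begin{equation}\tag{C1}
2\re(Hu,i\gamma_Yu)=4\int_\Omega(\sym DY)\nabla u\cdot\nabla\bar u+\int_\Omega\nabla(\dv Y)\cdot\nabla|u|^2-2\int_{\partial\Omega}(Y\cdot\nu)|\nabla u|^2 .
\end{equation}
For a radial field centered in $K$ the last term is negative, whereas the Dirichlet condition makes it positive. One can cut the field off near $K$, but then its divergence increases away from $K$, and the second term can be negative at low frequency. For the wave equation the zeroth order part of a multiplier may be chosen freely; see \cite{Mor75} for linear waves. Here it has to be $\dv Y$.

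We remove both bad terms at once. Call a field $X:\R^n\to\R^n$ \emph{admissible} for $K$ if:
\begin{enumerate}
\item[(A1)] $X$ is globally Lipschitz, and $X=0$ on $K$.
\item[(A2)] $\dv X=1$ almost everywhere in $\Omega$.
\item[(A3)] $\sym DX\ge0$ almost everywhere.
\end{enumerate}
We construct admissible fields for all ellipsoids (Theorem \ref{thm:ellipsoid}), for all convex obstacles in the plane (Theorem \ref{thm:plane}), and for two further classes in $\R^3$ (Theorems \ref{thm:curvature} and \ref{thm:perturbation}). Our main result, Theorem \ref{thm:scattering}, is that outside any of these obstacles, in the range \eqref{eqn:range}, every solution of \eqref{eqn:NLS} scatters in $H^1(\Omega)$. We do not settle the case of an arbitrary convex body in $\R^3$; see Remark \ref{rem:open}.

The starting idea is due to Soffer and Xiao \cite{SX16}. For potentials which are not repulsive with respect to any one point, they add radial multipliers with many centers, placed so that the unfavorable contributions cancel. Two-center multipliers were later used by Lafontaine \cite{Laf20}. We apply this idea to a boundary term, with a continuum of centers.

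For an ellipsoid, the centers fill the obstacle, and the cancellation is Newton's theorem on the attraction of ellipsoids. This field is a gradient, and no other obstacle has an admissible gradient field.

For a general convex obstacle in the plane, the centers fill the exterior. Each radial field is kept only in the half-plane facing away from $K$. The individual pieces are not monotone, but their indefinite parts add up to an exact derivative, and what is left is a sum of three squares.

Finally, an admissible field excludes solutions with precompact orbit. Induction on energy \cite{Bou99}, in the form given by Kenig and Merle \cite{KM06}, converts this into scattering.

We write $U(t)=e^{-itH}$, $N(u)=|u|^{p-1}u$, $q=p-1$ and $d(x)=\dist(x,K)$. Recall that $D(H^{s/2})=H^s(\Omega)$ for $0\le s\le1$. A \emph{solution} is a function $u\in C(\R;H^1(\Omega))\cap L^q_{\rm loc}(\R;L^\infty(\Omega))$ such that
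\[
u(t)=U(t)u(0)-i\int_0^tU(t-\tau)N(u(\tau))\ud\tau .
\]
In particular $N(u)\in L^1_{\rm loc}(\R;H^1)$. Solutions conserve $\|u\|_{L^2}$ and
\[
\E(u)=\frac12\|u\|_{H^1}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}.
\]

\begin{prop}\label{prop:virial}
Let $Y$ be a compactly supported Lipschitz field which vanishes on $K$, and suppose that $g=\dv Y$ is Lipschitz in $\Omega$. For a solution $u$ put $M(t)=2\im\int_\Omega\bar u\,Y\cdot\nabla u$. Then
\begin{equation}\tag{C2}
M'(t)=\int_\Omega\Big(4(\sym DY)\nabla u\cdot\nabla\bar u+\nabla g\cdot\nabla|u|^2+\frac{2(p-1)}{p+1}\,g\,|u|^{p+1}\Big).
\end{equation}
\end{prop}

\begin{proof}
Put $u_\epsilon=(1+\epsilon H)^{-1}u$ and $F_\epsilon=(1+\epsilon H)^{-1}N(u)$. Since $Y=0$ on $\partial\Omega$, the operator $\gamma_Y$ is symmetric on $H^1(\Omega)$. Hence
\[
\frac{\ud}{\ud t}(u_\epsilon,\gamma_Yu_\epsilon)=2\re\big(Hu_\epsilon+F_\epsilon,\ 2Y\cdot\nabla u_\epsilon+gu_\epsilon\big).
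\]
The function $2Y\cdot\nabla u_\epsilon+gu_\epsilon$ is in $H^1(\Omega)$, so (C1) applies, with no boundary term. Integrate in time and let $\epsilon\to0$. The nonlinear term becomes $\int(\frac4{p+1}Y\cdot\nabla|u|^{p+1}+2g|u|^{p+1})$, and an integration by parts gives (C2).
\end{proof}

\begin{cor}\label{cor:rigidity}
Suppose $K$ has an admissible field. If $u$ is a solution and $\{u(t):t\ge0\}$ is precompact in $H^1(\Omega)$, then $u=0$.
\end{cor}

\begin{proof}
Suppose $u\ne0$. By precompactness and conservation of mass, $\int|u(t)|^{p+1}\ge c>0$ for $t\ge0$. Take $Y=\chi(x/R)X$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ on the unit ball. In $\Omega$ we have $g=\chi(x/R)+R^{-1}X\cdot(\nabla\chi)(x/R)$. By (A1), $DY$, $g$ and $\nabla g$ are bounded uniformly in $R\ge1$. So (A2), (A3) and (C2) give
\[
M'(t)\ge\int_\Omega|u|^{p+1}-C\int_{|x|>R}\big(|\nabla u|^2+|u|^2+|u|^{p+1}\big).
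\]
By precompactness, for $R$ large the right side is at least $c/2$ for all $t\ge0$. This is impossible, since $|M(t)|\le CR\,\E(u)$.
\end{proof}

\section{Ellipsoidal Obstacles}
We begin with the case in which the centers lie in the obstacle. Let $K=\{x:\sum_jx_j^2/a_j^2\le1\}$, and define
\begin{equation}\label{eqn:Gamma}
\Gamma(x)=\frac1{|S^{n-1}|}\int_K\frac{x-c}{|x-c|^n}\ud c .
\end{equation}
We also put
\[
\rho(s)=\prod_{j=1}^n\Big(1+\frac s{a_j^2}\Big)^{-1/2},\qquad \alpha_j(\mu)=\frac12\int_0^\mu\frac{\rho(s)}{a_j^2+s}\ud s,\qquad A=\mathrm{diag}\big(\alpha_j(\infty)\big).
\]

\begin{thm}\label{thm:ellipsoid}
For $n\ge2$, the field $X(x)=Ax-\Gamma(x)$ is admissible for the ellipsoid $K$. It is smooth on $\overline\Omega$, and for some $c>0$,
\begin{equation}\label{eqn:strict}
DX=\nu\otimes\nu\ \text{ on }\partial\Omega,\qquad \sym DX\ge c\min(d,1)\,I\ \text{ in }\Omega .
\end{equation}
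\end{thm}

The proof uses the classical formula for the attraction of an ellipsoid, which we verify for completeness. For $x\in\Omega$ let $\mu(x)>0$ be the solution of $\sum_jx_j^2/(a_j^2+\mu)=1$. Put $\mu=0$ on $K$.

\begin{lemma}[Cancellation inside an ellipsoid]\label{lemma:newton}
We have $(Ax-\Gamma(x))_j=\alpha_j(\mu(x))\,x_j$. In particular $\Gamma(x)=Ax$ on $K$.
\end{lemma}

\begin{proof}
Let $Z_j=\alpha_j(\mu(x))x_j$ and $\xi_j=x_j/(a_j^2+\mu)$. Differentiating the equation for $\mu$ gives $\nabla\mu=2\xi/|\xi|^2$ in $\Omega$. Therefore
\begin{equation}\label{eqn:DZ}
DZ=\mathrm{diag}\big(\alpha_j(\mu)\big)+\rho(\mu)\,\frac{\xi\otimes\xi}{|\xi|^2}\qquad\text{in }\Omega .
\end{equation}
Since $\sum_j\alpha_j'=-\rho'$, we have $\sum_j\alpha_j=1-\rho$. Hence $\operatorname{tr}A=1$, and $\dv Z=1$ in $\Omega$. The field $Z$ is continuous, vanishes on $K$, and is Lipschitz by \eqref{eqn:DZ}.

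It follows that $Ax-Z$ has symmetric derivative and divergence $1_K$. It is $O(|x|^{1-n})$ at infinity, because $\mu\sim|x|^2$. The field $\Gamma$ has the same three properties. The difference of the two is harmonic and tends to zero, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellipsoid}]
We have $X=Z$, and (A1), (A2) were just checked. On $\partial\Omega$ we have $\mu=0$ and $\xi/|\xi|=\nu$. Also $\alpha_j(\mu)\gtrsim\min(\mu,1)\gtrsim\min(d,1)$. So \eqref{eqn:DZ} gives \eqref{eqn:strict}, and with it (A3).
\end{proof}

\section{Convex Obstacles in the Plane}
For a general obstacle we move the centers to the exterior. A center $c\in\Omega$ contributes a radial field, weighted by the positive part of the cosine of the angle with $\nabla d(c)$. By convexity this contribution vanishes on $K$. Kernels of a similar form appear in Bogovski\u\i's solution of the divergence equation \cite{Bog79}. The point of our choice is that the sum is monotone.

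\begin{thm}\label{thm:plane}
Let $K\subset\R^2$ be any compact convex set with nonempty interior. Then
\begin{equation}\label{eqn:multicenter}
X(x)=\frac12\int_\Omega\frac{x-c}{|x-c|^2}\Big(\frac{x-c}{|x-c|}\cdot\nabla d(c)\Big)_+\ud c
\end{equation}
is admissible for $K$. More precisely, let $x\in\Omega$ and $\nu=\nabla d(x)$, and let $e_\pm$ be unit normals of the two supporting lines of $K$ through $x$. Then
\begin{equation}\label{eqn:squares}
\sym DX(x)=\frac12\,\nu\otimes\nu+\frac14\,e_+\otimes e_++\frac14\,e_-\otimes e_- .
\end{equation}
\end{thm}

We first sum over the centers on one line through $x$. For $\omega\in S^1$ let
\[
\delta_\omega(x)=\min_{s\ge0}d(x+s\omega)=\dist\big(x,\,K-[0,\infty)\omega\big).
\]
This is the distance to a closed convex set containing $K$. So $\delta_\omega$ is convex and $1$-Lipschitz, vanishes on $K$, and is $C^1$ where it is positive.

\begin{lemma}[Cancellation of opposite rays]\label{lemma:rays}
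The integral \eqref{eqn:multicenter} converges absolutely, and
\begin{equation}\label{eqn:rays}
X(x)=\frac12\int_{S^1}\omega\,\delta_\omega(x)\ud\omega .
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto d(x+s\omega)$ is convex and tends to infinity at both ends. Hence
\[
\int_0^\infty\big(\omega\cdot\nabla d(x-r\omega)\big)_+\ud r=\delta_\omega(x)-\min_{s\in\R}d(x+s\omega),
\]
where $\nabla d=0$ on $K$. The right side lies in $[0,d(x)]$, and its last term is even in $\omega$. Use polar coordinates $c=x-r\omega$ in \eqref{eqn:multicenter}. The even term cancels between $\omega$ and $-\omega$.
\end{proof}

\begin{lemma}\label{lemma:gradient}
Let $x\in\Omega$ and $\nu=\nabla d(x)$.
\begin{enumerate}
\item If $\omega\cdot\nu\ge0$, then $\nabla\delta_\omega(x)=\nu$.
\item If the ray $x+[0,\infty)\omega$ meets the interior of $K$, then $\nabla\delta_\omega(x)=0$.
\item If $\omega\cdot\nu<0$ and the ray misses $K$, then $\nabla\delta_\omega(x)$ is the unit vector $e$ with $e\cdot\omega=0$ and $e\cdot\nu>0$.
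\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), $\delta_\omega$ vanishes near $x$. In the other cases $\delta_\omega(x)>0$. Let $s\ge0$ be a point where the minimum defining $\delta_\omega(x)$ is attained. Then $\delta_\omega\le d(\cdot+s\omega)$, with equality at $x$, so $\nabla\delta_\omega(x)=\nabla d(x+s\omega)$. In case (1) we may take $s=0$, by convexity.

In case (3) we have $s>0$, so the unit vector $e=\nabla d(x+s\omega)$ is orthogonal to $\omega$. Since $x-d(x)\nu\in K$, convexity of $\delta_\omega$ gives $0\ge\delta_\omega(x)-d(x)\,e\cdot\nu$. Thus $e\cdot\nu>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Property (A1) follows from \eqref{eqn:rays}. Fix $x\in\Omega$. Put $e(\theta)=(\cos\theta,\sin\theta)$, and rotate so that $\nu=e(0)$.

The directions of the rays from $x$ which meet $K$ form a closed arc. This arc contains $-\nu$ and lies in $\{\omega\cdot\nu<0\}$. All of these rays except the two extreme ones meet the interior of $K$. So the directions in case (3) of Lemma \ref{lemma:gradient} are
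\[
\omega=e'(\theta),\quad0<\theta<\theta_+,\qquad\text{and}\qquad\omega=-e'(\theta),\quad\theta_-<\theta<0,
\]
where $|\theta_\pm|\le\pi/2$ and we may take $e_\pm=e(\theta_\pm)$. On both families $\nabla\delta_\omega(x)=e(\theta)$.

By dominated convergence we may differentiate \eqref{eqn:rays} under the integral. Since $\int_{\omega\cdot\nu>0}\omega\ud\omega=2\nu$, we get
\[
DX(x)=\nu\otimes\nu+\frac12\sum_\pm\int_0^{\theta_\pm}e'(\theta)\otimes e(\theta)\ud\theta .
\]
The symmetric part of $e'\otimes e$ is indefinite, but it equals $\frac12(e\otimes e)'$. Hence
\[
\sym DX(x)=\nu\otimes\nu+\frac14\sum_\pm\big(e_\pm\otimes e_\pm-\nu\otimes\nu\big),
\]
which is \eqref{eqn:squares}. This matrix is nonnegative and has trace $1$, which proves (A2) and (A3).
\end{proof}

\section{Positively Curved Obstacles in Space}
In this section $n=3$, and $\partial K$ has positive Gauss curvature. We give two classes of admissible fields. The first is built from the two centers of curvature on each normal line. Let $R_1\ge R_2>0$ be the principal radii of curvature. They are Lipschitz functions on $\partial K$.

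\begin{thm}\label{thm:curvature}
Suppose that, almost everywhere on $\partial K$,
\begin{equation}\label{eqn:curvature}
|\nabla R_j|^2\le12\,R_j/R_1,\qquad j=1,2 .
\end{equation}
Then $K$ has an admissible field.
\end{thm}

\begin{proof}
Write $x\in\Omega$ as $x=y+d\,\nu(y)$ with $y\in\partial K$. Put $X=0$ on $K$, and
\[
X(x)=g(y,d)\,\nu(y),\qquad g(y,d)=\int_0^d\frac{(R_1+t)(R_2+t)}{(R_1+d)(R_2+d)}\ud t .
\]
The function $g$ is smooth, since it depends on $y$ only through $R_1+R_2$ and $R_1R_2$. With $b_j=d/(R_j+d)\in(0,1)$ and $B=b_1+b_2$, we have
\[
g=Gd,\qquad G=1-\frac B2+\frac{b_1b_2}3,\qquad \partial_dg=1-GB,\qquad\frac{\partial g}{\partial R_j}=b_j^2\Big(\frac12-\frac{b_{3-j}}3\Big).
\]
Let $e_1,e_2$ be orthonormal principal directions at $y$, and let $\partial_j$ be the derivative along $e_j$ on $\partial K$. Then
\[
DX=(1-GB)\,\nu\otimes\nu+\sum_jGb_j\,e_j\otimes e_j+\sum_j(1-b_j)\,\partial_jg\ \nu\otimes e_j .
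\]
This matrix is bounded and has trace $1$, which gives (A1) and (A2). By taking the Schur complement, (A3) is equivalent to
\begin{equation}\label{eqn:schur}
\sum_j\frac{(1-b_j)^2}{b_j}(\partial_jg)^2\le4G(1-GB).
\end{equation}

We have $GB\le B-B^2/2+B^3/12\le2/3$, because this cubic increases on $[0,2]$. So the right side of \eqref{eqn:schur} is at least $\frac43G$. Also $G\ge(1-B/3)^2$, because $B^2\le B+2b_1b_2$.

For the left side, use $(1-b_j)/b_j=R_j/d$, the hypothesis \eqref{eqn:curvature}, and $b^3(1-b)\le27/256$. It is at most
\[
\frac{R_1}d|\nabla_yg|^2\le12\Big(\sum_j\sqrt{b_j^3(1-b_j)}\Big(\frac12-\frac{b_{3-j}}3\Big)\Big)^2\le\frac{81}{64}\Big(1-\frac B3\Big)^2 .
\]
Since $81/64<4/3$, this proves \eqref{eqn:schur}.
\end{proof}

Condition \eqref{eqn:curvature} fails for very eccentric ellipsoids. Their neighbors are covered by the second class.

\begin{thm}\label{thm:perturbation}
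Let $K_0\subset\R^3$ be an ellipsoid with normal $\nu_0$. If $\partial K=\{y+h(y)\nu_0(y):y\in\partial K_0\}$, with $h$ in a sufficiently small neighborhood of $0$ in $C^\infty(\partial K_0)$, then $K$ has an admissible field.
\end{thm}

\begin{proof}
We transport the field $X_0$ of Theorem \ref{thm:ellipsoid} by a volume preserving map. Below, $o(1)$ refers to $h\to0$ in $C^\infty$.

Let $\tilde y=y+h(y)\nu_0(y)$, and let $\nu(y)$ be the normal of $\partial K$ at $\tilde y$. For small $h$ the body $K$ is convex, and $(y,t)\mapsto\tilde y+t\nu(y)$ is a diffeomorphism of $\partial K_0\times[0,\infty)$ onto $\overline\Omega$. Its Jacobian is $J=j_0(y)+j_1(y)t+j_2(y)t^2$. The coefficients converge in $C^\infty$ to the positive coefficients of the corresponding Jacobian $J^0$ for $K_0$. Define
\[
\Phi\big(y+t\nu_0(y)\big)=\tilde y+\tau\,\nu(y),\qquad\text{where}\quad\int_0^{\tau}J(y,s)\ud s=\int_0^tJ^0(y,s)\ud s .
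\]
Then $\Phi$ is a volume preserving diffeomorphism between the closed exteriors, and it maps normal rays to normal rays.

Put $r=1/(1+t)$ and $\zeta=\tau/t$. The equation for $\tau$ says that
\[
j_0r^2\zeta+\tfrac12j_1r(1-r)\zeta^2+\tfrac13j_2(1-r)^2\zeta^3
\]
equals its value for $h=0$, $\zeta=1$. By the implicit function theorem, $\zeta\to1$ in $C^\infty(\partial K_0\times[0,1])$. Hence $\Phi(x)-x=(1+t)\Theta(y,r)$, with $\Theta\to0$ in the same space. Near infinity, $(y,r)$ is a smooth function of $(x/|x|,1/|x|)$. It follows that
\[
|D\Phi-I|+(1+t)|D^2\Phi|=o(1)
\]
uniformly, and that $\Phi$ tends to the identity in $C^\infty$ on bounded sets.

Define $X$ by $X\circ\Phi=D\Phi\,X_0$, and put $X=0$ on $K$. Then (A2) holds, because $\Phi$ preserves volume. Moreover
\begin{equation}\label{eqn:push}
(DX)\circ\Phi=\big(D^2\Phi\,X_0+D\Phi\,DX_0\big)(D\Phi)^{-1}=DX_0+o(1),
\end{equation}
uniformly, and in $C^1$ on bounded sets. This gives (A1).

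At $t=0$ the matrix \eqref{eqn:push} is $D\Phi(\nu_0\otimes\nu_0)(D\Phi)^{-1}$. This is the projection onto the normal line along the tangent plane, so it equals $\nu\otimes\nu$. Thus
\[
P=(\sym DX)\circ\Phi-\nu\otimes\nu\qquad\text{and}\qquad P_0=\sym DX_0-\nu_0\otimes\nu_0
\]
both vanish at $t=0$. Therefore $|P_0|\lesssim\min(t,1)$ and $|P-P_0|\le o(1)\min(t,1)$. Choose a rotation $O(y)=I+o(1)$ with $O\nu_0=\nu$. Then
\[
O^T\big((\sym DX)\circ\Phi\big)O=\nu_0\otimes\nu_0+O^TPO=\sym DX_0+o(1)\min(t,1).
\]
By \eqref{eqn:strict}, this is nonnegative for small $h$.
\end{proof}

\section{Application}
From now on $n$ and $p$ satisfy \eqref{eqn:range}. Thus $2<q<\infty$ if $n=2$, and $2\le q<4$ if $n=3$. We fix $\phi\in C_c^\infty(\R^n)$ with $0\le\phi\le1$ and $\phi=1$ near $K$.

\subsection{Global Strichartz Estimates}
The Neumann estimates in \cite{BSS12} are stated on finite time intervals. We need the following global version, which holds for every smooth convex obstacle. The splitting into a near and a far part in its proof follows \cite{BGT04,BSS12}.

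\begin{thm}\label{thm:strichartz}
There are $s\in(0,1)$ and $r_0<\infty$ such that, for $r_0\le r\le\infty$,
\[
\|U(t)f\|_{L^q(\R;L^r(\Omega))}\le C\|f\|_{H^s(\Omega)} .
\]
\end{thm}

We use two known results. First, a convex obstacle is nontrapping. So for $\chi\in C_c^\infty(\R^n)$ and $k_0>0$, the estimate of Vainberg and Melrose--Sj\"ostrand holds (see \cite{BSW16}):
\begin{equation}\label{eqn:resolvent}
\|\chi(H-k^2-i0)^{-1}\chi\|_{L^2\to L^2}\le C/k,\qquad k\ge k_0 .
\end{equation}
Second, let $n=3$, $a>2$, $\beta<\infty$ and $\frac1a+\frac1\beta\le\frac12$, and suppose $\sigma=\frac32-\frac3\beta-\frac2a\in[\frac12,1)$. Blair, Smith and Sogge \cite[Section 2]{BSS12} prove that, on time intervals of length one,
\begin{equation}\label{eqn:BSS}
\|v\|_{L^aL^\beta}\lesssim\|v\|_{L^2H^{\sigma+1/2}}+\|(i\partial_t+\Delta)v\|_{L^2H^{\sigma-1/2}}
\end{equation}
for all $v$ which satisfy the Neumann condition and are supported in a fixed bounded part of $\overline\Omega$.

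For $\lambda\in2^{\mathbb Z}$ let $f_\lambda=1_{[\lambda^2,4\lambda^2)}(H)f$, and let $f_{\rm lo}=\sum_{\lambda<1}f_\lambda$. Fix $b=2$ if $n=3$, and $b\in(2,q)$ if $n=2$.

\begin{lemma}\label{lemma:local-decay}
For $\chi\in C_c^\infty(\R^n)$, $l\ge0$, $j\in\{0,1\}$ and $\lambda\ge1$,
\begin{gather}
\label{eqn:high}\|\chi\,\partial_t^jU(t)f_\lambda\|_{L^2(\R;H^l)}\lesssim\lambda^{2j+l-1/2}\|f_\lambda\|_{L^2},\\
\label{eqn:low}\|\chi\,U(t)f_{\rm lo}\|_{L^b(\R;H^2)}\lesssim\|f\|_{L^2}.
\end{gather}
\end{lemma}

\begin{proof}
We first bound the resolvent for small $k$. Let $w=(H-k^2-i0)^{-1}\chi g$, and let the ball $\{|x|<R\}$ contain $K$ and the support of $\chi$. Outside this ball, $w$ is a sum of spherical harmonics with radial factors $r^{1-n/2}H^{(1)}_{\ell+n/2-1}(kr)$. By Nicholson's formula these factors have decreasing modulus. So each harmonic contributes a nonnegative amount to $-\re\int_{|x|=R}\bar w\,\partial_rw$.

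The harmonic $\ell=0$ contributes at least $c\kappa|w_R|^2$. Here $w_R$ is the mean of $w$ on the sphere, $\kappa=1$ if $n=3$, and $\kappa=|\log k|^{-1}$ if $n=2$. This follows from the form $e^{ikr}/r$ of the radial factor for $n=3$, and from $z\,\partial_zH_0^{(1)}/H_0^{(1)}\sim1/\log z$ as $z\to0$ for $n=2$. Poincar\'e's inequality and Green's formula on $\Omega\cap\{|x|<R\}$ now give
\[
\kappa\|w\|^2\lesssim\|\nabla w\|^2+\kappa|w_R|^2\lesssim k^2\|w\|^2+\|g\|\,\|w\|.
\]
Hence the norm in \eqref{eqn:resolvent} is $O(1/\kappa)$ as $k\to0$.

By Kato's smoothness theorem \cite{Kat66}, if $f$ has spectral support in an interval $J$, then
\[
\|\chi U(t)f\|^2_{L^2L^2}\lesssim\sup_{0\neq k^2\in J}\|\chi(H-k^2-i0)^{-1}\chi\|\ \|f\|_{L^2}^2 .
\]
This gives \eqref{eqn:high} for $j=l=0$. For $n=3$ it also gives \eqref{eqn:low} with $L^2$ in place of $H^2$.

For $n=2$ and $\lambda<1$ it bounds $\|\chi U(t)f_\lambda\|_{L^2L^2}$ by $C|\log\lambda|^{1/2}\|f\|_{L^2}$. Integration along the rays from an interior point of $K$ shows that $\|\chi g\|_{L^2}^2\lesssim\|g\|_{L^2}\|\nabla g\|_{L^2}$. So $\|\chi U(t)f_\lambda\|_{L^\infty L^2}\lesssim\lambda^{1/2}\|f\|_{L^2}$. Since $b>2$, the interpolated $L^bL^2$ bounds are summable over $\lambda<1$.

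To include derivatives, apply these bounds to $H^if_\lambda$ and $H^if_{\rm lo}$, and use local elliptic regularity for the Neumann problem and interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strichartz}]
Let $u=U(t)f_\lambda$ with $\lambda\ge1$, or let $u=U(t)f_{\rm lo}$ and put $\lambda=1$. Normalize $\|u(0)\|_{L^2}=1$. It suffices to prove $\|u\|_{L^qL^r}\lesssim\lambda^{s'}$ for some $s'<1$, since the pieces can then be summed for any $s\in(s',1)$. Fix $a>q$, with $a<4$ if $n=3$, and write $I_j=[j,j+1]$.

\emph{The part $\phi u$.} Here it is enough to take $r=\infty$. At low frequency, $\phi u$ is bounded in $L^bH^2\cap L^\infty H^2\subset L^qL^\infty$.

At high frequency and for $n=2$, the norms of $\phi u$ in $L^2H^{1+\epsilon}$ and $L^\infty H^{1+\epsilon}$ are $O(\lambda^{1/2+\epsilon})$ and $O(\lambda^{1+\epsilon})$. So $\|\phi u\|_{L^qL^\infty}\lesssim\lambda^{1-1/q+\epsilon}$.

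For $n=3$ take $\beta$ large. Since $(i\partial_t+\Delta)(\phi u)=[\Delta,\phi]u$, the estimates \eqref{eqn:BSS} and \eqref{eqn:high}, with the Sobolev inequality in time, give
\[
\|\phi u\|_{L^a(I_j;L^\beta)}\le c_j\lambda^{3/2-2/a},\qquad\|\phi u\|_{L^\infty(I_j;H^2)}\le c_j\lambda^4,\qquad\sum_jc_j^2\lesssim1 .
\]
Now use $\|g\|_{L^\infty}\lesssim\|g\|_{L^\beta}^{1-\theta}\|g\|_{H^2}^\theta$ with $\theta=6/(\beta+6)$. Since $2\le q<a$, we get $\|\phi u\|_{L^qL^\infty}\lesssim\lambda^{3/2-2/a+4\theta}$. The exponent is less than $1$ for large $\beta$.

\emph{The part $v=(1-\phi)u$.} This function solves $(i\partial_t+\Delta)v=F$ on $\R^n$, where $F=-[\Delta,\phi]u$ has fixed compact support. Choose $s_1$ with $\max(\frac12,\frac n2-\frac2a)<s_1<1$. By the free Strichartz estimates \cite{KT98} and Sobolev embedding, $e^{it\Delta}$ maps $H^{s_1}$ into $L^qL^r\cap L^aL^r$ for all large $r\le\infty$.

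For $t\in I_j$, $j\ge0$, split the Duhamel integral for $v$ at time $\max(j-1,0)$. To the later part apply the dual of the free local smoothing estimate and the Christ--Kiselev lemma, which is allowed since $a>2$. Its norm in $L^a(I_j;L^r)$ is at most $C\|F\|_{L^2([j-1,j+1];H^{s_1-1/2})}$. By the dispersive estimate, the $L^r$ norm of the earlier part is at most
\[
C\int_{|t-\tau|\ge1}|t-\tau|^{-n(1/2-1/r)}\|F(\tau)\|_{L^2}\ud\tau .
\]
For large $r$, Young's inequality shows that this convolution maps both $L^2_t$ and $L^b_t$ into $L^q_t$. For $n=2$ this uses $b<q$. Negative times are treated in the same way. Summing over $j$, we obtain
\[
\|v\|_{L^qL^r}\lesssim\|v(0)\|_{H^{s_1}}+\min\big(\|F\|_{L^2H^{s_1-1/2}},\ \|F\|_{L^bH^{s_1-1/2}}\big)\lesssim\lambda^{s_1},
\]
by Lemma \ref{lemma:local-decay}.
\end{proof}

\subsection{Scattering for Large Data}
For an interval $I$ put
\[
S(I)=L^p(I;L^{2p}),\qquad W(I)=L^q(I;L^\infty).
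\]

\begin{thm}\label{thm:scattering}
Let $n$ and $p$ satisfy \eqref{eqn:range}, and suppose that $K$ has an admissible field. In particular, $K$ may be
\begin{enumerate}
\item any smooth convex body in $\R^2$;
\item any ellipsoid in $\R^3$, or any body as in Theorem \ref{thm:curvature} or Theorem \ref{thm:perturbation}.
\end{enumerate}
Then for every $u(0)\in H^1(\Omega)$ the problem \eqref{eqn:NLS} has a unique solution, and
\begin{equation}\label{eqn:bound}
\|u\|_{S(\R)}+\|u\|_{W(\R)}\le C\big(K,p,\E(u)\big).
\end{equation}
Moreover there are $u_\pm\in H^1(\Omega)$ such that $\|u(t)-U(t)u_\pm\|_{H^1(\Omega)}\to0$ as $t\to\pm\infty$.
\end{thm}

Existence and uniqueness follow as in \cite{BGT04,BSS12}. We have
\begin{equation}\label{eqn:N}
\|N(u)\|_{H^1}\lesssim\|u\|_{L^\infty}^q\|u\|_{H^1},\qquad\|N(u)-N(v)\|_{L^2}\lesssim\big(\|u\|_{L^\infty}^q+\|v\|_{L^\infty}^q\big)\|u-v\|_{L^2}.
\end{equation}
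Apply Theorem \ref{thm:strichartz} with a slightly larger exponent $\tilde q>q$. The Duhamel map is then a contraction, in the $L^\infty L^2$ metric, on a ball of $L^\infty H^1\cap L^{\tilde q}L^\infty$, for a time depending only on $\|u(0)\|_{H^1}$. Conservation of $\E$ makes the solution global. The map $(t,u(0))\mapsto u(t)$ is continuous from $\R\times H^1$ to $L^2$ by \eqref{eqn:N} and Gronwall's inequality. It is then continuous to $L^{p+1}$ by interpolation, and to $H^1$ by conservation of $\E$.

For \eqref{eqn:bound} we need three lemmas. Fix a finite $r\ge r_0$ so large that the exponent $m$ given by $\frac1m=\frac12-\frac qr$ lies in $(2,4)$. By H\"older's inequality,
\begin{equation}\label{eqn:holder}
\|u\|_S^p=\|N(u)\|_{L^1L^2}\le\min\big(\|u\|_W^q\|u\|_{L^\infty L^2},\ \|u\|^q_{L^qL^r}\|u\|_{L^\infty L^m}\big).
\end{equation}

\begin{lemma}\label{lemma:stability}
Let $u$ be a solution with $\E(u)\le A$, and let $I$ be an interval.
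\begin{enumerate}
\item[(a)] If $\|u\|_{S(I)}\le B$, then $\|u\|_{W(I)}\le C(A,B)$.
\item[(b)] There is $\eta(A)>0$ such that $\|u\|_{L^\infty(I;L^m)}\le\eta(A)$ implies $\|u\|_{S(I)}\le1$.
\item[(c)] Let $0\in I$, and let $\tilde u$ satisfy $\|\tilde u\|_{W(I)}+\|\tilde u\|_{L^\infty(I;L^2)}\le B$ and
\[
\sup_{t\in I}\Big\|\tilde u(t)-U(t)u(0)+i\int_0^tU(t-\tau)N(\tilde u(\tau))\ud\tau\Big\|_{L^2}\le\epsilon .
\]
If $\epsilon\le\epsilon(A,B)$, then $\|u\|_{S(I)}\le B+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded interval $J$ put $Z=\|u\|_{W(J)}+\|u\|_{L^q(J;L^r)}$. This is finite, depends continuously on $J$, and tends to $0$ as $J$ shrinks to a point. By Theorem \ref{thm:strichartz}, \eqref{eqn:N} and interpolation,
\[
Z\le C_A+C\|N(u)\|_{L^1L^2}^{1-s}\|N(u)\|_{L^1H^1}^s\le C_A\big(1+\|u\|_{S(J)}^{p(1-s)}Z^{qs}\big).
\]
If $\|u\|_{S(J)}$ is small, a continuity argument gives $Z\le2C_A$. Subdividing $I$ proves (a). Under the hypothesis of (b), \eqref{eqn:holder} gives $Z\le C_A(1+\eta^{1-s}Z^q)$. For small $\eta$ we again get $Z\le2C_A$, and then $\|u\|_{S(J)}^p\le\eta(2C_A)^q\le1$.

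For (c), note that $\|\tilde u\|_{S(I)}\le B$ by \eqref{eqn:holder}. Suppose that $0\in J\subset I$ and $\|u\|_{S(J)}\le B+2$. By (a), \eqref{eqn:N} and Gronwall's inequality, $\|u-\tilde u\|_{L^\infty(J;L^2)}\le C(A,B)\epsilon$. By \eqref{eqn:holder}, $\|u-\tilde u\|_{S(J)}^p\le C(A,B)\epsilon$. Hence $\|u\|_{S(J)}\le B+1$ for small $\epsilon$, and a continuity argument finishes the proof.
\end{proof}

The next lemma says that a wave starting far away never feels the obstacle.

\begin{lemma}\label{lemma:far}
Let $|x_k|\to\infty$, and put $T_kg=g(\cdot-x_k)|_\Omega$. For every $g\in L^2(\R^n)$,
\[
\sup_{t\in\R}\|U(t)T_kg-T_ke^{it\Delta}g\|_{L^2(\Omega)}\to0 .
\]
\end{lemma}

\begin{proof}
By density we may take $g$ in the Schwartz class. Then $e^{it\Delta}g$ and its gradient are $O((1+|t|+|x|)^{-1})$. Put $z_k=(1-\phi)T_ke^{it\Delta}g$ and $y_k=U(t)z_k(0)$. Since $\phi T_ke^{it\Delta}g\to0$ in $L^\infty L^2$, it suffices to show that $y_k-z_k\to0$ in this space.

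The function $F_k=(i\partial_t-H)z_k$ has fixed compact support and is $O((|t|+|x_k|)^{-1})$. Since $q'>1$, it tends to zero in $L^{q'}L^1$. By Theorem \ref{thm:strichartz}, $y_k$ is bounded in $W(\R)$. Differentiating $(y_k,z_k)$ in time, we get
\[
\sup_t\big|(y_k(t),z_k(t))-\|z_k(0)\|_{L^2}^2\big|\le\|y_k\|_{W(\R)}\|F_k\|_{L^{q'}L^1}\to0 .
\]
The $L^2$ norms of $y_k(t)$ and $z_k(t)$ are at most $\|g\|_{L^2}$, and $\|z_k(0)\|_{L^2}\to\|g\|_{L^2}$. Expanding $\|y_k-z_k\|_{L^2}^2$ gives the claim.
\end{proof}

We also use scattering on $\R^n$ \cite{GV85,Nak99}, in the following form. In the range \eqref{eqn:range}, every $H^1(\R^n)$ solution of $i\partial_tV=-\Delta V+N(V)$ lies in $L^a(\R;W^{1,\beta})$ for every Strichartz admissible pair $(a,\beta)$. By Sobolev embedding and \eqref{eqn:holder}, it lies in $W(\R)\cap S(\R)$.

Define
\[
E_c=\sup\Big\{E\ge0:\ \sup_{\E(u)\le E}\|u\|_{S(\R)}<\infty\Big\}.
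\]
By Lemma \ref{lemma:stability}(b), $E_c>0$.

\begin{lemma}\label{lemma:compact}
Suppose $E_c<\infty$. Let $u_k$ be solutions such that
\[
\limsup_k\E(u_k)\le E_c,\qquad\|u_k\|_{S(\R)}\to\infty,\qquad\inf_k\|u_k(0)\|_{L^m}>0,
\]
where the $S$ norms may be infinite. Then $u_k(0)$ has a subsequence which converges in $H^1(\Omega)$.
\end{lemma}

\begin{proof}
Suppose not. We pass to subsequences freely.

If $u_k(0)\rightharpoonup\psi\ne0$ in $H^1(\Omega)$, put $x_k=0$, $T_k=\mathrm{Id}$ and $\Omega_\infty=\Omega$. Otherwise $u_k(0)\rightharpoonup0$, so $\phi u_k(0)\to0$ in $L^m$. Then $(1-\phi)u_k(0)$ is bounded in $H^1(\R^n)$ and bounded below in $L^m$. By Lions' lemma there are points $x_k$ such that $((1-\phi)u_k(0))(\cdot+x_k)\rightharpoonup\psi\ne0$ in $H^1(\R^n)$. Necessarily $|x_k|\to\infty$. In this case put $\Omega_\infty=\R^n$, and let $T_k$ be as in Lemma \ref{lemma:far}.

Let $w_k=u_k(0)-T_k\psi$. By weak convergence and the Brezis--Lieb lemma,
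\begin{equation}\label{eqn:split}
\E(u_k)=\E_{\Omega_\infty}(\psi)+\E(w_k)+o(1).
\end{equation}
So $\limsup\E(w_k)<E_c$. By the definition of $E_c$ and Lemma \ref{lemma:stability}(a), the solutions $z_k$ with data $w_k$ are bounded in $S(\R)\cap W(\R)$ for large $k$.

Let $V$ be the solution on $\Omega_\infty$ with data $\psi$. It also lies in $S(\R)\cap W(\R)$. For $\Omega_\infty=\R^n$ this was recalled above. For $\Omega_\infty=\Omega$, our assumption keeps $w_k$ away from zero in $H^1$, so \eqref{eqn:split} gives $\E(\psi)<E_c$.

We claim that $z_k(t,x+x_k)\to0$ in $L^\infty_tL^p_x$ on bounded subsets of $\R\times\Omega_\infty$. Indeed, $z_k$ is bounded in $L^\infty H^1$, and $\partial_tz_k$ is bounded in $L^\infty(H^1)'$. Since $p<6$ when $n=3$, the theorems of Rellich and Arzel\`a--Ascoli give a limit $z$ in the stated topology. It lies in $L^\infty H^1(\Omega_\infty)$, solves the equation in $(H^1(\Omega_\infty))'$, and has $z(0)=0$. Pairing the equation with $z$ shows that $\|z(t)\|_{L^2}$ is constant. So $z=0$.

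Approximate $V$ in $S(\R)$ by bounded functions of bounded support. The claim then gives $\|z_kT_kV\|_{L^{p/2}L^p}\to0$. Put $\tilde u_k=T_kV+z_k$. By H\"older's inequality,
\[
\|N(\tilde u_k)-N(T_kV)-N(z_k)\|_{L^1L^2}\lesssim\|z_kT_kV\|_{L^{p/2}L^p}\big(\|V\|_S+\|z_k\|_S\big)^{p-2}\to0 .
\]
Moreover, in $L^\infty(\R;L^2)$,
\[
T_kV(t)-U(t)T_k\psi+i\int_0^tU(t-\tau)N(T_kV(\tau))\ud\tau\to0 .
\]
If $\Omega_\infty=\Omega$ this expression is zero. If $\Omega_\infty=\R^n$, apply Lemma \ref{lemma:far} to the Duhamel formula for $V$, and use $N(V)\in L^1L^2$ and dominated convergence.

So Lemma \ref{lemma:stability}(c) applies to $u_k$ and $\tilde u_k$ for large $k$. It shows that $\|u_k\|_{S(\R)}$ is bounded, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scattering}]
Suppose $E_c<\infty$, and let $\eta=\eta(E_c+1)$. Choose solutions $u_k$ with $\E(u_k)\le E_c+1/k$ and $\|u_k\|_{S(\R)}>k$. By Lemma \ref{lemma:stability}(b), after a translation in time, $\|u_k(0)\|_{L^m}\ge\eta$. By Lemma \ref{lemma:compact}, a subsequence of $u_k(0)$ converges in $H^1$. Let $u$ be the solution with the limit as data. Then $\E(u)\le E_c$, and $\|u\|_{S(\R)}=\infty$ by Lemma \ref{lemma:stability}(a) and (c). Replacing $u(t)$ by $\bar u(-t)$ if necessary, we have $\|u\|_{S([0,\infty))}=\infty$.

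The closed set $\mathcal T=\{t\ge0:\|u(t)\|_{L^m}\ge\eta\}$ contains $0$. By Lemma \ref{lemma:compact}, applied to time translates of $u$, the set $u(\mathcal T)$ is precompact in $H^1$.

The gaps of $\mathcal T$ have bounded length. Otherwise there are $t_k\in\mathcal T$ with $(t_k,t_k+k)\cap\mathcal T=\emptyset$. We may assume that $u(t_k)$ converges in $H^1$ to the data of a solution $v$. By continuity of the flow, $\|v(t)\|_{L^m}\le\eta$ for all $t\ge0$. So $v\in W([0,\infty))$ by Lemma \ref{lemma:stability}(b) and (a). Part (c), with $\tilde u=v$, then gives $\|u\|_{S([t_k,\infty))}<\infty$ for large $k$, which is false.

Hence, for some $L$, the orbit $\{u(t):t\ge0\}$ lies in the image of $[0,L]\times\overline{u(\mathcal T)}$ under the flow. So it is precompact in $H^1$. Corollary \ref{cor:rigidity} gives $u=0$, which contradicts $\|u(0)\|_{L^m}\ge\eta$.

Thus $E_c=\infty$, and \eqref{eqn:bound} follows with Lemma \ref{lemma:stability}(a). By \eqref{eqn:N}, $N(u)\in L^1(\R;H^1)$ for every solution. Since $U(t)$ is unitary on $H^1(\Omega)$, the limits $u_\pm=\lim_{t\to\pm\infty}U(-t)u(t)$ exist in $H^1(\Omega)$.
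\end{proof}

\section{Examples}
\subsection{Gradient Fields}
\begin{example}
For the unit ball, Theorem \ref{thm:ellipsoid} gives
\[
X(x)=\frac1n\Big(x-\frac x{|x|^n}\Big),\qquad|x|\ge1 .
\]
The fields of Theorems \ref{thm:plane} and \ref{thm:curvature} reduce to the same one, since they are then radial and satisfy (A1) and (A2). Virial weights adapted to domains which are not star-shaped go back to Kavian's work on blow-up \cite{Kav87}, and we claim no novelty for the weight of the ball.
\end{example}

\begin{remark}
Only ellipsoids have admissible gradient fields. Indeed, if $X$ is such a field and $\Gamma$ is given by \eqref{eqn:Gamma}, then $X+\Gamma$ is a gradient with divergence $1$ on $\R^n$ and linear growth. So it is affine, and $\Gamma$ is affine on $K$. By the converse of Newton's theorem \cite{DF86}, $K$ is an ellipsoid. This is why we leave the class of multipliers $i[-\Delta,F]$ used in \cite{SX16}.
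\end{remark}

\subsection{Other Obstacles}
In the plane, Theorem \ref{thm:plane} is sharp.

\begin{prop}
If a compact set $K\subset\R^n$ with nonempty interior has a field satisfying \textup{(A1)--(A3)}, then $K$ is convex.
\end{prop}

\begin{proof}
By (A3), $(X(w)-X(x))\cdot(w-x)\ge0$ for all $w$ and $x$. Hence $X(x)=0$ if and only if $X(w)\cdot(w-x)\ge0$ for all $w$. (For the converse, take $w=x-tX(x)$ and let $t\downarrow0$.) So the zero set of $X$ is convex, and it contains the convex hull of $K$. By (A2), the interior of this hull does not meet $\R^n\setminus K$. Since $K$ is closed, it equals its hull.
\end{proof}

\begin{remark}\label{rem:open}
For any convex body in $\R^3$, the field $\pi^{-1}\int_{S^2}\omega\,\delta_\omega(x)\ud\omega$ satisfies (A1). It also satisfies (A2), because $\omega\cdot\nabla\delta_\omega=(\omega\cdot\nabla d)_+$. We have not been able to prove (A3) for it. By Theorem \ref{thm:scattering}, this pointwise inequality would give scattering outside every smooth convex body in $\R^3$.
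\end{remark}

\end{document}
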